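\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newlist{tfae}{enumerate}{1}
\setlist[tfae,1]{label=\textup{(\roman*)}}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
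\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\BiAlg}{\mathsf{BiAlg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sub}{Sub}

\title{Sublattices of bi-algebraic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine which lattices embed into a bi-algebraic lattice, that is, one
  which is both algebraic and dually algebraic. The criterion asks for enough
  filters which avoid, in a hereditary sense, one explicit countable
  configuration. We obtain it by constructing a bi-algebraic reflection of every
  lattice; this reflection preserves all lattice identities. We then show that
  continuity on both sides does not suffice for embeddability. In particular, a
  complemented modular lattice is embeddable exactly when it is a subdirect
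  product of lattices of finite length, so no continuous geometry of infinite
  length is embeddable. Lastly, we prove that the embeddable countable lattices
  form a complete $\bSigma^1_2$ set.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Every lattice is a sublattice of an algebraic lattice, namely of its lattice of
ideals; using filters instead, one obtains a dually algebraic extension. For a
distributive lattice both properties can be had at once, since the prime filters
embed it into a powerset. Lattices which are algebraic as well as dually
algebraic are called \emph{bi-algebraic}. M.\ Semenova and F.\ Wehrung asked in
\cite[Problem~5]{SW04} whether every lattice has a bi-algebraic extension.

Wehrung showed in \cite{Weh05} that the answer is negative. His counterexamples
are the subspace lattice of an infinite-dimensional vector space and the lattice
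of convex subsets of an infinite chain. In the positive direction, he proved
that the ideal lattice of a join-semilattice with the minimal join-cover
refinement property is bi-algebraic, a result which covers free and finitely
presented lattices. The same paper characterises, by infinitary identities, the
sublattices of complete, lower continuous, join-semidistributive lattices. There
remains the problem of describing the sublattices of bi-algebraic lattices, for
which we know of no earlier solution. Moreover, the two counterexamples do not
even embed into a complete lattice which is upper and lower continuous, so they
do not reveal whether algebraicity imposes any further restriction.

The familiar completions do not settle the matter. Forming ideals may destroy
lower continuity, and forming filters may destroy upper continuity. The
canonical extension \cite{GH01} treats both sides alike, but outside the
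distributive case it need not be upper continuous \cite{GV11}. It is not even
evident that the size of the required extension can be bounded, since complete
lattices with three generators can be arbitrarily large \cite{Hal64}.

In this paper we solve the problem. Section~\ref{sec:background} fixes our
conventions. In Section~\ref{sec:tame} we call a filter $F$ \emph{tame} if there
is no sequence $h_0,h_1,\dots$ outside $F$ such that
\[
  (h_0\wedge\dots\wedge h_n)\vee(h_{n+1}\wedge\dots\wedge h_k)\in F
  \qquad\text{for all } n<k,
\]
and we show that tameness is a form of compactness. The filter is
\emph{hereditarily tame} if, in addition, the ideals maximal among those
disjoint from it satisfy the dual condition, the filters maximal among those
disjoint from one of these ideals are tame, and so on.

Section~\ref{sec:reflection} contains the main result, Theorem~\ref{thm:main}: a
lattice embeds into a bi-algebraic lattice if and only if its hereditarily tame
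filters separate its elements. These filters yield a universal homomorphism into
a bi-algebraic lattice, and so free bi-algebraic lattices exist. It also turns
out that a lattice with a bi-algebraic extension has one in the variety it
generates. The corresponding statement for algebraic and spatial extensions is
false, by a result of L.\ Santocanale and F.\ Wehrung \cite{SW13}.

In Section~\ref{sec:continuous} we compare algebraicity with its weaker
relatives. We exhibit a continuous and dually continuous lattice with no
bi-algebraic extension, and we determine the complemented modular lattices which
have such an extension. As a consequence, von Neumann's continuous geometries of
infinite length, although upper and lower continuous, have no continuous and
dually continuous extension.

Our criterion quantifies over filters, and one may hope for a description by
infinitary identities like the one in \cite{Weh05}. In
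Section~\ref{sec:complexity} we rule this out: for countable lattices
embeddability is a complete $\bSigma^1_2$ property, and for arbitrary lattices it
is not determined by the countable sublattices.

\section{Background material on bi-algebraic lattices}
\label{sec:background}

Our general references are \cite{Gra11} for lattices and \cite{GHK+03} for
continuity properties. We work in ZFC, and $\N=\{0,1,2,\dots\}$. Filters, ideals
and directed sets are non-empty; filters and ideals need not be proper.

\begin{definition}
  Let $K$ be a complete lattice.
  \begin{enumerate}
  \item $K$ is \df{upper continuous} if
    $x\wedge\bigvee D=\bigvee_{y\in D}(x\wedge y)$ for all $x\in K$ and all
    directed $D\subseteq K$. It is \df{lower continuous} if $K^\op$ is upper
    continuous.
  \item We write $x\ll y$ if every directed set $D$ with $y\le\bigvee D$ has a
    member above $x$, and we call $x$ \df{compact} if $x\ll x$.
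  \item $K$ is \df{continuous} if $y=\bigvee\{x\mid x\ll y\}$ for all $y\in K$,
    and \df{algebraic} if every element is a join of compact elements.
  \item The word ``dually'' refers a notion to $K^\op$. We call $K$
    \df{bi-algebraic} if it is algebraic and dually algebraic.
  \end{enumerate}
\end{definition}

Algebraic lattices are continuous, and continuous lattices are upper continuous.
Each of the three properties passes to intervals and to products. A lattice
without infinite chains is bi-algebraic, since it is complete and all of its
elements are compact and dually compact.

\begin{remark}
  From now on \emph{lattices are bounded, and homomorphisms and sublattices
    respect the bounds}. This does not affect the embedding problem. An
  embedding $f$ which does not preserve the bounds can be corestricted to the
  interval $[f(0),f(1)]$. For a lattice without bounds one adjoins a new bottom
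  and a new top, an operation which preserves bi-algebraicity.
\end{remark}

We write $\Lat$ for the category of lattices, and $\BiAlg$ for the category of
bi-algebraic lattices and complete homomorphisms, that is, maps preserving all
joins and all meets. Our bi-algebraic lattices will be built by Birkhoff's
polarity construction, which we use in the following form (see
\cite[Chapter~1]{GW99}).

\begin{theorem}\label{thm:polarity}
  For every relation $R\subseteq X\times Y$ there are a complete lattice $K$ and
  maps $\gamma:X\to K$ and $\mu:Y\to K$ such that every element of $K$ is a join
  of elements $\gamma(x)$ and a meet of elements $\mu(y)$, and such that
  $\gamma(x)\le\mu(y)$ if and only if $(x,y)\in R$.
\end{theorem}

\begin{notation}
  For a sequence $(h_n)_{n\in\N}$ in a lattice and for $i\le j$, we put
  \[
    h[i,j]=h_i\wedge h_{i+1}\wedge\dots\wedge h_j.
  \]
\end{notation}

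All obstructions in this paper rest on the next lemma. Arguments of this kind
are due to von Neumann \cite{Neu60}, and they were brought to bear on the
present problem in \cite{Weh05}.

\begin{lemma}\label{lem:liminf}
  Let $K$ be a complete, lower continuous lattice, let $(h_n)_{n\in\N}$ be a
  sequence in $K$, and let $z\in K$ satisfy $z\le h[0,n]\vee h[n+1,k]$ for all
  $n<k$. Then $z\le\bigvee_{n}\bigwedge_{k\ge n}h_k$.
\end{lemma}

\begin{proof}
  Put $x_n=\bigwedge_{k\ge n}h_k$ and $x=\bigvee_n x_n$. Taking the meet over
  $k$ and using lower continuity, we get
  $z\le h[0,n]\vee x_{n+1}\le h[0,n]\vee x$ for every $n$. Taking now the meet
  over $n$, we get $z\le x_0\vee x=x$.
\end{proof}

\section{Tame filters}
\label{sec:tame}

A compact element of an extension of a lattice $L$ leaves a trace on $L$, the
filter of elements above it. The purpose of this section is to recognise, inside
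$L$, the filters which can arise in this way from a bi-algebraic extension. We
make use of maximal disjoint filters and ideals, as in the representation theory
of Urquhart \cite{Urq78} and Hartung \cite{Har92}.

\begin{notation}
  For a filter $F$ of $L$, let $M(F)$ be the set of ideals which are maximal
  among the ideals disjoint from $F$. Dually, for an ideal $I$, let $M(I)$ be
  the set of filters which are maximal among the filters disjoint from $I$.
\end{notation}

By Zorn's lemma, every ideal disjoint from $F$ is contained in a member of
$M(F)$, and dually.

\begin{definition}\label{def:tame}
  Let $L$ be a lattice.
  \begin{enumerate}
  \item A sequence $(h_n)_{n\in\N}$ in $L$ is \df{bad} for a filter $F$ if no
    $h_n$ belongs to $F$ and
    \[
      h[0,n]\vee h[n+1,k]\in F\qquad\text{for all } n<k.
    \]
    Dually, it is bad for an ideal $I$ if no $h_n$ belongs to $I$ and
    \[
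      (h_0\vee\dots\vee h_n)\wedge(h_{n+1}\vee\dots\vee h_k)\in I
      \qquad\text{for all } n<k.
    \]
  \item A filter or an ideal is \df{tame} if no sequence is bad for it.
  \item A filter or an ideal $X_0$ is \df{hereditarily tame} if $X_r$ is tame
    for every finite sequence $X_0,X_1,\dots,X_r$ ($r\ge0$) with
    $X_{i+1}\in M(X_i)$ for all $i<r$.
  \end{enumerate}
\end{definition}

If $X$ is hereditarily tame, then so is every member of $M(X)$.

\begin{examples}\label{exs:tame}
  \begin{enumerate}
  \item A prime filter $F$ is tame, because $h_0\vee h_1\in F$ forces $h_0\in F$
    or $h_1\in F$. The only member of $M(F)$ is the prime ideal $L\setminus F$,
    and dually. Hence $F$ is hereditarily tame.
  \item\label{item:antichain} If $(h_n)_n$ is bad for $F$ and $i<j$, then
    $h_i\vee h_j\ge h[0,i]\vee h[i+1,j]$ belongs to $F$; so $h_i$ and $h_j$ are
    incomparable. The same holds for ideals. Therefore, in a lattice without
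    infinite antichains, all filters and ideals are hereditarily tame.
  \item Let $V$ be an infinite-dimensional vector space, and let $L$ consist of
    $V$ and its finite-dimensional subspaces. Every filter of $L$ is tame. In
    fact, for any sequence $(h_n)_n$ the descending chain condition gives an $n$
    with $h[0,n]\le h_{n+1}$, and then $h[0,n]\vee h[n+1,n+1]=h_{n+1}$.

    However, let $p$ be a line and $W$ a hyperplane not containing $p$. The
    finite-dimensional subspaces of $W$ form an ideal $I\in M(\up p)$. The lines
    spanned by a linearly independent sequence of vectors outside $W$ form a bad
    sequence for $I$. Thus $\up p$ is tame but not hereditarily tame.
  \end{enumerate}
\end{examples}

Although tameness only mentions sequences, it controls families of filters of
any cardinality. This is the decisive step of the paper.

\begin{proposition}\label{prop:tame}
  For a filter $F$ of a lattice $L$, the following conditions are equivalent.
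  \begin{tfae}
  \item $F$ is tame.
  \item Let $\calG$ be a set of filters such that no intersection of finitely
    many members of $\calG$ is contained in $F$, the empty intersection being
    $L$. Then some ideal disjoint from $F$ meets every member of $\calG$.
  \end{tfae}
\end{proposition}

\begin{proof}
  Assume (i). The hypothesis on $\calG$ is of finite character, so $\calG$ is
  contained in a maximal set $\calH$ of filters satisfying it. By maximality,
  $\calH$ contains $L$, is closed under finite intersections, and contains every
  filter which includes one of its members. Since
  $\up(a\vee b)=\up a\cap\up b$, the set
  \[
    I=\{a\in L\mid\up a\in\calH\}
  \]
  is an ideal. It is disjoint from $F$, because $a\in F$ implies
  $\up a\subseteq F$.

  Suppose that some $G\in\calH$ does not meet $I$. For each $g\in G$ we then
  have $\up g\notin\calH$, so the maximality of $\calH$ provides an $H\in\calH$
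  with $\up g\cap H\subseteq F$. Using this, we choose members
  $G=H_0\supseteq H_1\supseteq\cdots$ of $\calH$ and elements
  $h_n\in H_n\setminus F$ such that
  \begin{equation}\label{eq:step}
    \up h[0,n]\cap H_{n+1}\subseteq F.
  \end{equation}
  Indeed, once $H_n$ is given, $h_n$ exists because $H_n\not\subseteq F$. The
  element $g=h[0,n]$ lies in $G$, and we take $H_{n+1}=H_n\cap H$ with $H$ as
  above. For $n<k$ we have $h[n+1,k]\in H_{n+1}$, whence
  $h[0,n]\vee h[n+1,k]\in F$ by \eqref{eq:step}. So $(h_n)_n$ is bad for $F$,
  contrary to (i). Therefore $I$ meets every member of $\calH$, and (ii) holds.

  Conversely, let $(h_n)_n$ be bad for $F$, and let $G_n$ be the filter
  generated by $\{h_k\mid k\ge n\}$. These filters form a descending chain, and
  none of them is contained in $F$. An ideal meeting all of them contains
  $h[0,n]$ for some $n$, and then $h[n+1,k]$ for some $k>n$; so it meets $F$.
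  Hence (ii) fails.
\end{proof}

\begin{remark}
  In the language of \cite{GH01}, condition (ii) says that the meet of $F$ is a
  compact element of the canonical extension of $L$.
\end{remark}

For a homomorphism $f:L\to K$ and $x\in K$, consider the filter and the ideal
\[
  F_x=\{a\in L\mid x\le f(a)\},\qquad I_x=\{a\in L\mid f(a)\le x\}.
\]
If $F_x$ meets $I_y$, then clearly $x\le y$.

\begin{lemma}\label{lem:trace}
  Let $f:L\to K$ be a homomorphism into a bi-algebraic lattice.
  \begin{enumerate}
  \item\label{item:extend} If $c\in K$ is compact and $I$ is an ideal disjoint
    from $F_c$, then there is a dually compact $d\in K$ with $I\subseteq I_d$
    and $c\nleq d$.
  \item\label{item:hered} The filters $F_c$ with $c$ compact and the ideals
    $I_d$ with $d$ dually compact are hereditarily tame.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The set $f[I]$ is directed and has no member above $c$, so
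  $c\nleq\bigvee f[I]$. As $K$ is dually algebraic, there is a dually compact
  $d\ge\bigvee f[I]$ with $c\nleq d$.

  (2) Suppose that $(h_n)_n$ is bad for $F_c$. By Lemma~\ref{lem:liminf}, $c$
  lies below the directed join $\bigvee_n\bigwedge_{k\ge n}f(h_k)$. Hence
  $c\le f(h_n)$ for some $n$, a contradiction. So $F_c$ is tame and, dually, so
  is $I_d$. If $I\in M(F_c)$, then the ideal $I_d$ provided by (1) contains $I$
  and is disjoint from $F_c$; hence $I=I_d$. Dually, for dually compact $d$,
  every member of $M(I_d)$ has the form $F_c$ with $c$ compact. The assertion
  now follows by induction on the number $r$ in Definition~\ref{def:tame}.
\end{proof}

\section{The bi-algebraic reflection of a lattice}
\label{sec:reflection}

The canonical extension of a lattice is obtained by applying
Theorem~\ref{thm:polarity} to the relation ``$F$ meets $I$'' between all filters
and all ideals \cite{GH01}. Completions obtained from selected filters and
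ideals are studied in \cite{GJP13}. We select the hereditarily tame ones. Their
closure under $M$ plays the part which closure under the arrow relations plays
in formal concept analysis \cite{GW99}.

Fix a lattice $L$, and let $\calF$ and $\calI$ be the sets of its hereditarily
tame filters and ideals. Theorem~\ref{thm:polarity} gives a complete lattice
$BL$ and maps $\gamma:\calF\to BL$ and $\mu:\calI\to BL$, with join-dense and
meet-dense image respectively, such that
\[
  \gamma(F)\le\mu(I)\iff F\cap I\neq\varnothing.
\]
We define
\[
  e:L\longrightarrow BL,\qquad
  e(a)=\bigvee\{\gamma(F)\mid F\in\calF,\ a\in F\}.
\]
The first part of the next lemma shows that this definition is self-dual.

\begin{lemma}\label{lem:unit}
  Let $a\in L$, $F\in\calF$ and $I\in\calI$.
  \begin{enumerate}
  \item\label{item:member} $\gamma(F)\le e(a)$ if and only if $a\in F$, and
    $e(a)\le\mu(I)$ if and only if $a\in I$.
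  \item The map $e$ is a lattice homomorphism.
  \item\label{item:closed} $\gamma(F)=\bigwedge e[F]$ and $\mu(I)=\bigvee e[I]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) If $a\in F$, then $\gamma(F)\le e(a)$ by definition. If $a\in I$, then
  every filter containing $a$ meets $I$, so $e(a)\le\mu(I)$. If $a\notin F$,
  extend $\dn a$ to some $J\in M(F)\subseteq\calI$. Then $e(a)\le\mu(J)$ and
  $\gamma(F)\nleq\mu(J)$, so $\gamma(F)\nleq e(a)$. If $a\notin I$, extend
  $\up a$ to some $G\in M(I)\subseteq\calF$. Then $\gamma(G)\le e(a)$ and
  $\gamma(G)\nleq\mu(I)$, so $e(a)\nleq\mu(I)$.

  (2) By (1), the same elements $\gamma(G)$ lie below $e(a\wedge b)$ and below
  $e(a)\wedge e(b)$, and all of them lie below $e(1)$. So $e$ preserves finite
  meets. Dually, it preserves finite joins.

  (3) By (1), $\gamma(F)\le\bigwedge e[F]$. If $G\in\calF$ satisfies
  $\gamma(G)\le\bigwedge e[F]$, then $F\subseteq G$. Hence every $\mu(J)$ above
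  $\gamma(F)$ is above $\gamma(G)$, and so $\gamma(G)\le\gamma(F)$. This proves
  the first equality, and the second is dual.
\end{proof}

\begin{proposition}\label{prop:bialgebraic}
  The lattice $BL$ is bi-algebraic. It has at most $2^{|L|}$ compact elements,
  and it satisfies every lattice identity which holds in $L$.
\end{proposition}

\begin{proof}
  Let $F\in\calF$; we show that $\gamma(F)$ is compact. Let $D\subseteq BL$ be a
  directed set with no member above $\gamma(F)$, and put
  \[
    \calG=\{G\in\calF\mid\gamma(G)\le x\text{ for some }x\in D\}.
  \]
  Given $G_1,\dots,G_r\in\calG$ with $r\ge0$, choose $x\in D$ above all
  $\gamma(G_j)$, and then $J\in\calI$ with $x\le\mu(J)$ and
  $\gamma(F)\nleq\mu(J)$. Pick $g_j\in G_j\cap J$. The element
  $g_1\vee\dots\vee g_r$ lies in $G_1\cap\dots\cap G_r$ and in $J$, hence not in
  $F$. So Proposition~\ref{prop:tame} applies and gives an ideal $I$, disjoint
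  from $F$, which meets every member of $\calG$. Enlarging $I$, we may assume
  that $I\in M(F)\subseteq\calI$. Then
  \[
    \bigvee D=\bigvee_{G\in\calG}\gamma(G)\le\mu(I)
    \qquad\text{and}\qquad\gamma(F)\nleq\mu(I),
  \]
  so $\gamma(F)\nleq\bigvee D$. Thus $\gamma(F)$ is compact and $BL$ is
  algebraic. By the dual argument, $BL$ is dually algebraic.

  In particular $BL$ is upper and lower continuous. Hence every lattice term
  defines a map $(BL)^n\to BL$ which preserves directed joins and down-directed
  meets. For any filters $F$ and $G$ of $L$, this gives
  \[
    \bigwedge e[F]\vee\bigwedge e[G]
    =\bigwedge\{e(a\vee b)\mid a\in F,\ b\in G\}=\bigwedge e[F\cap G].
  \]
  Every compact element is a finite join of elements $\gamma(F)$. By
  Lemma~\ref{lem:unit}(\ref{item:closed}), it is therefore of the form
  $\bigwedge e[G]$ for a filter $G$ of $L$, and the bound $2^{|L|}$ follows.

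  Finally, an identity valid in $L$ holds for all tuples from $e[L]$. Passing to
  down-directed meets, it holds for all tuples of compact elements. Passing to
  directed joins, it holds in $BL$.
\end{proof}

\begin{theorem}\label{thm:reflection}
  For every lattice homomorphism $f:L\to K$ into a bi-algebraic lattice, there
  is a unique complete homomorphism $\bar f:BL\to K$ with $\bar f\circ e=f$.
  Hence the forgetful functor $\BiAlg\to\Lat$ has a left adjoint.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:unit}(\ref{item:closed}), every element of $BL$ is a join of
  meets of elements of $e[L]$, which gives uniqueness.

  Let $c$ range over the compact elements of $K$ and $d$ over the dually compact
  ones. By Lemma~\ref{lem:trace}(\ref{item:hered}), $F_c\in\calF$ and
  $I_d\in\calI$. For $x\in BL$, put
  \[
    p(x)=\bigvee\{c\mid\gamma(F_c)\le x\},\qquad
    q(x)=\bigwedge\{d\mid x\le\mu(I_d)\}.
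  \]
  If $\gamma(F_c)\le x\le\mu(I_d)$, then $F_c$ meets $I_d$, and so $c\le d$.
  Hence $p(x)\le q(x)$.

  Suppose that $\gamma(F_c)\nleq x$. Then $x\le\mu(I)$ for some $I\in\calI$
  disjoint from $F_c$. Lemma~\ref{lem:trace}(\ref{item:extend}) gives a $d$ with
  $I\subseteq I_d$ and $c\nleq d$. From $x\le\mu(I)\le\mu(I_d)$ we get
  $q(x)\le d$, and so $c\nleq q(x)$. Altogether,
  \[
    c\le q(x)\implies\gamma(F_c)\le x\implies c\le p(x)\implies c\le q(x).
  \]
  As $K$ is algebraic, $p=q$; call this map $\bar f$. The equivalence
  \[
    c\le\bar f(x)\iff\gamma(F_c)\le x
  \]
  shows that $\bar f$ preserves all meets, and dually it preserves all joins.
  Together with Lemma~\ref{lem:unit}(\ref{item:member}), it also shows that
  $c\le\bar f(e(a))$ if and only if $a\in F_c$, that is, $c\le f(a)$. Hence
  $\bar f\circ e=f$.
\end{proof}

\begin{corollary}
  Every set generates a free object of $\BiAlg$. If $\lambda$ is infinite, a
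  complete sublattice of a bi-algebraic lattice generated by at most $\lambda$
  elements has cardinality at most $2^{2^\lambda}$.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:reflection} to a free lattice $L$, and note that each
  element of $BL$ is the join of $\gamma[\calG]$ for some set $\calG$ of filters
  of $L$.
\end{proof}

We can now solve the embedding problem.

\begin{theorem}\label{thm:main}
  For a lattice $L$, the following conditions are equivalent.
  \begin{tfae}
  \item $L$ embeds into a bi-algebraic lattice.
  \item Whenever $a\nleq b$ in $L$, some hereditarily tame filter contains $a$
    and not $b$.
  \item Whenever $a\nleq b$ in $L$, some hereditarily tame ideal contains $b$
    and not $a$.
  \item The homomorphism $e:L\to BL$ is injective.
  \item $L$ embeds into a bi-algebraic lattice which lies in the variety
    generated by $L$ and has at most $2^{|L|}$ compact elements.
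  \end{tfae}
\end{theorem}

\begin{proof}
  Let $f:L\to K$ be an embedding into a bi-algebraic lattice, and let
  $a\nleq b$. There is a compact $c\le f(a)$ with $c\nleq f(b)$, and $F_c$ is
  hereditarily tame by Lemma~\ref{lem:trace}. So (i) implies (ii). By
  Lemma~\ref{lem:unit}(\ref{item:member}), (ii) implies (iv). By
  Proposition~\ref{prop:bialgebraic}, (iv) implies (v), which trivially implies
  (i). Condition (iii) is the dual of (ii), and (i) is self-dual.
\end{proof}

\begin{corollary}
  Every lattice without infinite antichains embeds, within its variety, into a
  bi-algebraic lattice.
\end{corollary}

\begin{proof}
  By Examples~\ref{exs:tame}(\ref{item:antichain}), its principal filters are
  hereditarily tame.
\end{proof}

\section{Continuous lattices and continuous geometries}
\label{sec:continuous}

A bi-algebraic lattice is continuous and dually continuous, and a lattice with
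these two properties is upper and lower continuous. Taken on one side only,
these notions all give the same class of sublattices, namely all lattices. We
show that their two-sided versions give three different classes.

For the first separation, consider the polytope
\[
  C=\{(s,t,u)\in[0,1]^3\mid s+t\le2u\}
\]
with the coordinatewise order.

\begin{theorem}\label{thm:polytope}
  The ordered set $C$ is a continuous and dually continuous lattice which does
  not embed into any bi-algebraic lattice.
\end{theorem}

\begin{proof}
  The set $C$ is closed in the continuous lattice $[0,1]^3$ under arbitrary
  meets and directed joins, so it is a continuous lattice. For $x\in C$ and
  $\varepsilon>0$, let $x_\varepsilon$ be obtained by adding $\varepsilon$ to
  each coordinate and truncating at $1$. Then $x_\varepsilon\in C$, and every
  down-directed set with meet below $x$ has a member below $x_\varepsilon$.
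  Since $x=\bigwedge_{\varepsilon>0}x_\varepsilon$, the lattice $C$ is dually
  continuous.

  Let $F$ be a filter containing $(0,0,\frac23)$ and not $(0,0,\frac13)$. By
  Theorem~\ref{thm:main}, it suffices to show that $F$ is not tame. Taking meets
  with $(0,0,\frac23)$, we see that $(s,t,u)\in F$ if and only if
  $(0,0,u)\in F$. So there is an $r\in[\frac13,\frac23]$ such that $F$ contains
  all points of $C$ with $u>r$ and none with $u<r$. Put
  \[
    \varepsilon_n=\frac{1}{6\cdot3^{n}},\qquad
    h_n=\Bigl(r+\varepsilon_n,\ r-2\varepsilon_n,\
    r-\frac{\varepsilon_n}{2}\Bigr).
  \]
  Then $h_n\in C\setminus F$. For $n<k$, the first coordinate of $h[0,n]$ is
  $r+\varepsilon_n$, and the second coordinate of $h[n+1,k]$ is
  $r-2\varepsilon_{n+1}$. The third coordinate of their join in $C$ is therefore
  at least
  \[
    \frac{(r+\varepsilon_n)+(r-2\varepsilon_{n+1})}{2}
    =r+\frac{\varepsilon_n}{6}>r.
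  \]
  Hence $(h_n)_n$ is bad for $F$.
\end{proof}

The second separation comes from complemented modular lattices, for which the
embedding problem has a particularly simple answer.

\begin{remark}\label{rem:modular}
  We need the following classical facts on a complemented modular lattice $L$
  (see \cite[Chapter~V]{Gra11}).
  \begin{enumerate}
  \item Every interval of $L$ is complemented, and the ideal lattice $\Id L$ is
    modular. A homomorphism defined on $L$ is injective as soon as it sends
    non-zero elements to non-zero elements.
  \item A family in $L$ is \df{independent} if the joins of any two disjoint
    finite subfamilies have meet $0$. For a finite family it suffices that, in
    some enumeration, each member has meet $0$ with the join of the preceding
    ones.
  \item\label{item:frink} Frink's embedding theorem \cite{Fri46}, applied to
    $L^\op$, reads as follows. The maximal proper ideals of $L$ are the points
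    of a projective space, in which the line through distinct points $Q$ and $R$
    consists of the points containing $Q\cap R$. The map
    $x\mapsto\{Q\mid x\in Q\}$ is a lattice embedding of $L^\op$ into the
    modular lattice of subspaces of this space.
  \item\label{item:component} A projective space is the disjoint union of its
    irreducible components. Each component $P$ is a subspace whose lines have at
    least three points, and intersection with $P$ is a lattice homomorphism onto
    the subspace lattice $\Sub P$.
  \end{enumerate}
\end{remark}

\begin{lemma}\label{lem:modular}
  Let $L$ be a complemented modular lattice, let $I$ be an ideal such that
  $L\setminus I$ contains no infinite independent sequence, and let
  $a\in L\setminus I$. Then some homomorphism from $L$ into a lattice of finite
  length separates $a$ from $0$.
\end{lemma}

\begin{proof}
  The hypothesis passes to larger ideals, so we may assume that $I$ is maximal
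  with $a\notin I$. Then every ideal properly containing $I$ contains
  $I^*=I\vee\dn a$.

  We first show that $I^*=L$. Suppose not, and let
  $h_0,\dots,h_{n-1}\in I^*\setminus I$ be independent, where $n\ge0$. A
  complement $y$ of their join does not belong to $I^*$, since $1\notin I^*$.
  Hence $I^*\subseteq I\vee\dn y$, and modularity gives
  $I^*=I\vee(I^*\cap\dn y)$. So there is an $h_n\le y$ in $I^*\setminus I$. This
  produces an infinite independent sequence outside $I$, a contradiction. Thus
  $I$ is a maximal proper ideal.

  Let $P$ be the irreducible component of the point $I$ in the projective space
  of Remark~\ref{rem:modular}(\ref{item:frink}). We have a homomorphism
  \[
    \varphi:L\longrightarrow(\Sub P)^\op,\qquad
    \varphi(x)=\{Q\in P\mid x\in Q\}.
  \]
  It separates $a$ from $0$, because $I\in\varphi(0)\setminus\varphi(a)$. It
  remains to prove that $\Sub P$ has finite length. Call $x\in L$ \emph{large}
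  if the interval $[\varphi(x),P]$ has infinite length. Since
  $\varphi(u\vee v)=\varphi(u)\cap\varphi(v)$ and $\Sub P$ is modular, $u\vee v$
  can be large only if $u$ or $v$ is large. We claim:
  \begin{enumerate}
  \item[($*$)] If $x\notin I$ is large, then there are $u,v\notin I$ with
    $u\vee v=x$ and $u\wedge v=0$.
  \end{enumerate}

  Granting ($*$), suppose that $x_0=1$ is large. Recursively, we can write
  $x_n=h_n\vee x_{n+1}$ with $h_n\wedge x_{n+1}=0$, with $h_n$ and $x_{n+1}$
  outside $I$, and with $x_{n+1}$ large. Then $(h_n)_n$ is an independent
  sequence outside $I$, which is impossible. So $1$ is not large. As
  $\varphi(1)=\varnothing$, this says that $\Sub P$ has finite length.

  \smallskip\noindent\textit{Proof of \textup{($*$)}.} Since $x$ is large, some
  point $Q\in P$ lies outside the subspace spanned by $\varphi(x)$ and the point
  $I$. The line through $I$ and $Q$ is contained in $P$ and has a third point
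  $R$. This line misses $\varphi(x)$, by the choice of $Q$ and because
  $I\notin\varphi(x)$. In other words, no maximal proper ideal contains both $x$
  and $N=I\cap Q$; so $N\vee\dn x=L$.

  By modularity, $Q=N\vee(Q\cap\dn x)$. As $N\subseteq I$ and
  $Q\not\subseteq I$, there is a $u_0\le x$ in $Q\setminus I$. In the same way
  there is a $v_0\le x$ in $R\setminus I$. The point $I$ lies on the line
  through $Q$ and $R$, so $u_0\wedge v_0\in Q\cap R\subseteq I$. Let $u$ be a
  complement of $u_0\wedge v_0$ in $[0,u_0]$. Then $u\notin I$ and
  $u\wedge v_0=0$. Let $w$ be a complement of $u\vee v_0$ in $[0,x]$, and put
  $v=v_0\vee w$. Then $v\notin I$ and $u\vee v=x$; and $u\wedge v=0$ because
  $u,v_0,w$ are independent.
\end{proof}

\begin{theorem}\label{thm:modular}
  For a complemented modular lattice $L$, the following conditions are
  equivalent.
  \begin{tfae}
  \item $L$ is a subdirect product of lattices of finite length.
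  \item $L$ embeds into a bi-algebraic lattice.
  \item $L$ embeds into a continuous and dually continuous lattice.
  \item $L$ embeds into an upper continuous and dually continuous lattice.
  \end{tfae}
\end{theorem}

\begin{proof}
  Each of (i)--(iii) implies the next condition, by the facts recalled in
  Section~\ref{sec:background}. Assume that $L$ is a sublattice of a lattice $K$
  as in (iv), and let $0\neq a\in L$. By dual continuity there is a $d\in K$
  with $a\nleq d$ such that every down-directed subset of $K$ with meet $0$ has
  a member below $d$. If $(h_n)_n$ is an independent sequence in $L$, the dual
  of Lemma~\ref{lem:liminf} gives
  \[
    \bigwedge_n\bigvee_{k\ge n}h_k=0
  \]
  in $K$, and so $h_n\le d$ for some $n$. Hence Lemma~\ref{lem:modular} applies
  to the ideal $L\cap\dn d$ and the element $a$. As $a$ varies, the resulting
  homomorphisms embed $L$ into a product of lattices of finite length, which
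  gives (i).
\end{proof}

Recall that a \df{continuous geometry} is a directly indecomposable, complete,
complemented modular lattice which is upper and lower continuous. Von Neumann
constructed continuous geometries of infinite length. By his dimension theory
\cite{Neu60}, the top element of any such geometry is, for every $n\ge1$, the
join of $n$ independent elements any two of which have a common complement.

\begin{corollary}\label{cor:geometry}
  A continuous geometry of infinite length does not embed into any continuous
  and dually continuous lattice. In particular, it has no bi-algebraic
  extension.
\end{corollary}

\begin{proof}
  Consider a homomorphic image of finite length $\ell$. It is modular, so
  elements with a common complement have the same height, and height is additive
  on independent families. Hence every $n\ge1$ divides $\ell$, and $\ell=0$.
  Condition (i) of Theorem~\ref{thm:modular} therefore fails.
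\end{proof}

\section{The complexity of the embedding problem}
\label{sec:complexity}

Condition (ii) of Theorem~\ref{thm:main} asserts the existence of a filter which
passes a family of tests, each involving infinite sets and sequences. In this
section we show that this alternation of quantifiers cannot be avoided. We first
encode the absence of infinite chains as an embedding property, and then let the
encoded lattice vary over a Stone space.

For a lattice $A$, put
\[
  \Gamma(A)=\{(s,t,u)\in A\times A\times\{0,1\}\mid u=1\text{ or }s\le t\},
\]
with the order inherited from $A\times A^\op\times\{0,1\}$. This is a lattice,
with
\begin{align*}
  (s,t,u)\wedge(s',t',u')&=(s\wedge s',\ t\vee t',\ u\wedge u'),\\
  (s,t,u)\vee(s',t',u')&=(s\vee s',\ t\wedge t',\ v),
\end{align*}
where $v=0$ exactly when $u=u'=0$ and $s\vee s'\le t\wedge t'$. Its bottom is
$(0,1,0)$. The element $p=(0,1,1)$ is an atom, and $\up p$ consists of the
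triples with $u=1$. If $A'$ is a sublattice of $A$, then $\Gamma(A')$ is a
sublattice of $\Gamma(A)$.

\begin{lemma}\label{lem:gamma}
  If $A$ has no infinite chain, then $\Gamma(A)$ is bi-algebraic. If $A$ has an
  infinite chain, then the filter $\up p$ of $\Gamma(A)$ is not tame.
\end{lemma}

\begin{proof}
  In the first case $\Gamma(A)$ has no infinite chain either. In the second case
  $A$ contains a strictly monotone sequence $(s_n)_n$, and we put
  $h_n=(s_n,s_n,0)$. For $n<k$, the element $h[0,n]\vee h[n+1,k]$ equals
  \[
    (s_n,s_0,0)\vee(s_k,s_{n+1},0)=(s_n,s_{n+1},1)
  \]
  if the sequence decreases, and
  \[
    (s_0,s_n,0)\vee(s_{n+1},s_k,0)=(s_{n+1},s_n,1)
  \]
  if it increases. So $(h_n)_n$ is bad for $\up p$.
\end{proof}

Let $X$ be a Stone space. A family $(A_x)_{x\in X}$ of sublattices of $A$ is
\df{clopen} if $\{x\in X\mid s\in A_x\}$ is clopen for every $s\in A$. Its
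\df{section lattice} consists of the locally constant maps $f:X\to\Gamma(A)$
with $f(x)\in\Gamma(A_x)$ for all $x$, under the pointwise operations.

\begin{proposition}\label{prop:sections}
  The section lattice $L$ of a clopen family $(A_x)_{x\in X}$ embeds into a
  bi-algebraic lattice if and only if the set
  \[
    D=\{x\in X\mid A_x\text{ has no infinite chain}\}
  \]
  is dense in $X$.
\end{proposition}

\begin{proof}
  If $D$ is dense, restriction to $D$ embeds $L$ into
  $\prod_{x\in D}\Gamma(A_x)$, which is bi-algebraic by Lemma~\ref{lem:gamma}.

  Conversely, assume that $L$ is embeddable. For a clopen set $W$, let
  $p_W\in L$ take the value $p$ on $W$ and the bottom value elsewhere. Let $V$
  be a non-empty clopen set. By Theorem~\ref{thm:main}, $p_V$ belongs to a
  proper hereditarily tame filter $F$. Choose $I\in M(F)$, and then $G\in M(I)$
  with $F\subseteq G$. The filter $G$ is proper and tame.

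  We claim that there is an $x\in V$ with $p_W\in G$ for all clopen $W\ni x$.
  Otherwise, by compactness, $V=W_1\cup\dots\cup W_r$ with each $W_j$ clopen and
  $p_{W_j}\notin G$. The maximality of $G$ gives a $g\in G$ with
  $g\wedge p_{W_j}\in I$ for all $j$. Computing pointwise, we find
  \[
    g\wedge p_V=(g\wedge p_{W_1})\vee\dots\vee(g\wedge p_{W_r})\in G\cap I,
  \]
  which is impossible.

  Fix such an $x$. Let $f\in L$, and let $W$ be a clopen neighbourhood of $x$ on
  which $f$ is constant. If $f(x)\ge p$, then $f\ge p_W$ and so $f\in G$.
  Otherwise $f\wedge p_W=0$, and so $f\notin G$. Thus $G$ is the preimage of
  $\up p$ under the evaluation homomorphism $L\to\Gamma(A_x)$. This homomorphism
  is surjective: given $z\in\Gamma(A_x)$, take the map with value $z$ on the
  clopen set $\{y\mid z\in\Gamma(A_y)\}$ and the bottom value elsewhere. A bad
  sequence for $\up p$ in $\Gamma(A_x)$ would therefore lift to a bad sequence
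  for $G$. By Lemma~\ref{lem:gamma}, $x\in D$. Hence $D$ meets $V$.
\end{proof}

We regard the lattice structures on the set $\N$ as a Polish space in the usual
way, and we follow \cite{Kec95} for the projective classes. We use the tree
normal form of coanalytic sets: for every $\bPi^1_1$ set
$E\subseteq2^\N\times2^\N$ there is a non-empty tree $T$ on $2\times2\times\N$
such that $(z,x)\in E$ if and only if the tree
\[
  T(z,x)=\{s\in\N^{<\N}\mid(z|_n,x|_n,s)\in T,\text{ where $n$ is the length of
    $s$}\}
\]
has no infinite branch.

\begin{theorem}\label{thm:complete}
  The set of lattices on $\N$ which embed into a bi-algebraic lattice is
  $\bSigma^1_2$-complete.
\end{theorem}

\begin{proof}
  An ideal $I$ belongs to $M(F)$ if and only if it is disjoint from $F$ and, for
  each $a\notin I$, there is an $i\in I$ with $a\vee i\in F$. This is a Borel
  condition on the lattice, $F$ and $I$. So is its dual, and so is badness of a
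  sequence. Hence hereditary tameness is a $\bPi^1_1$ condition. Since
  $\bSigma^1_2$ is closed under countable intersections, condition (ii) of
  Theorem~\ref{thm:main} defines a $\bSigma^1_2$ set.

  Now let $S\subseteq2^\N$ be any $\bSigma^1_2$ set. It is the projection to the
  first factor of a $\bPi^1_1$ set $E\subseteq2^\N\times2^\N$. Closing $E$ under
  changes of finitely many digits in the second coordinate keeps it $\bPi^1_1$
  and does not alter the projection. So we may assume that
  $E_z=\{x\mid(z,x)\in E\}$ is dense for $z\in S$ and empty for $z\notin S$. Let
  $T$ be a tree for $E$ as above.

  Let $A$ be $\N^{<\N}$, ordered by extension, with a top element $1$ adjoined.
  This is a lattice: the meet of two sequences is their longest common initial
  segment, and the join of two incomparable sequences is $1$. For fixed $z$, the
  sets $A_x=T(z,x)\cup\{1\}$ form a clopen family of sublattices over $2^\N$,
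  and $A_x$ has no infinite chain exactly when $x\in E_z$. By
  Proposition~\ref{prop:sections}, the section lattice $L_z$ of this family
  embeds into a bi-algebraic lattice if and only if $z\in S$.

  Each $L_z$ is an infinite sublattice of the countable lattice $U$ of all
  locally constant maps $2^\N\to\Gamma(A)$. Whether a given $f\in U$ belongs to
  $L_z$ depends on only finitely many digits of $z$. Fix an enumeration of $U$,
  and transport $L_z$ to $\N$ by listing its elements in that order. This gives
  a continuous reduction of $S$ to the set of embeddable lattices.
\end{proof}

\begin{remark}
  By Theorem~\ref{thm:complete}, the embeddable lattices on $\N$ do not form a
  $\bPi^1_2$ set, let alone a $\bPi^1_1$ or a Borel set. Consequently, even
  among countable lattices, embeddability cannot be expressed by a sentence of
  $\mathcal{L}_{\omega_1\omega}$, by countably many forbidden sublattices, or by
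  countably many implications with countably many variables and premises.
\end{remark}

The same construction shows that embeddability cannot be tested on small
sublattices. We use two standard facts \cite[Chapter~10]{Jec03}: a cardinal
carrying a countably complete non-principal ultrafilter is at least as large as
some measurable cardinal, and measurable cardinals are strongly inaccessible.
The hypothesis below holds, for instance, for $\lambda=\aleph_0$ and for
$\lambda=2^{\aleph_0}$.

\begin{theorem}
  Let $\lambda$ be an infinite cardinal such that no cardinal less than or equal
  to $\lambda$ is measurable. Then there is a lattice which does not embed into
  any bi-algebraic lattice, although each of its sublattices of cardinality at
  most $\lambda$ does.
\end{theorem}

\begin{proof}
  Put $\kappa=(2^\lambda)^+$. By the facts just recalled, no non-principal
  ultrafilter on $\kappa$ is countably complete. Let $X$ be the Stone space of
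  those ultrafilters on $\kappa$ whose members all have cardinality $\kappa$. It
  is non-empty, and the sets $\{x\in X\mid Y\in x\}$, for $Y\subseteq\kappa$ of
  cardinality $\kappa$, form a base of non-empty clopen sets.

  Let $A$ be the disjoint union of the chains $\{q\}\times\N$, one for each map
  $q:\kappa\to\N$, with a common bottom $0$ and a common top $1$ adjoined. Every
  subset of $A$ containing $0$ and $1$ is a sublattice. Hence
  \[
    A_x=\{0,1\}\cup
    \bigl\{(q,n)\bigm|\{\alpha<\kappa\mid q(\alpha)\ge n\}\in x\bigr\}
  \]
  defines a clopen family over $X$. Let $L$ be its section lattice. As no
  $x\in X$ is countably complete, for each $x$ there is a map $q$ none of whose
  fibres belongs to $x$. Then $A_x$ contains the infinite chain $\{q\}\times\N$.
  By Proposition~\ref{prop:sections}, $L$ has no bi-algebraic extension.

  Let $L'$ be a sublattice of $L$ with $|L'|\le\lambda$. Each member of $L'$
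  takes finitely many values. So there is a set $Z$ of at most $\lambda$ maps
  $\kappa\to\N$ such that $L'$ is contained in the section lattice of the clopen
  family
  \[
    A'_x=A_x\cap\bigl(\{0,1\}\cup(Z\times\N)\bigr).
  \]
  Let $Y\subseteq\kappa$ have cardinality $\kappa$. The map
  $\alpha\mapsto(q(\alpha))_{q\in Z}$ takes at most $2^\lambda$ values, so it is
  constant on some $Y'\subseteq Y$ of cardinality $\kappa$. Choose $x\in X$ with
  $Y'\in x$. Then $Y\in x$, and $A'_x$ meets each chain $\{q\}\times\N$ in a
  finite set. Hence the points $x$ for which $A'_x$ has no infinite chain are
  dense in $X$, and $L'$ embeds into a bi-algebraic lattice by
  Proposition~\ref{prop:sections}.
\end{proof}

\end{document}
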